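# Explicit resolvability codes for multiple-access channels, optimal to second order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sultana and Chou gave codes that reach the first-order resolvability region of binary-input multiple-access channels (MACs). We construct deterministic polynomial-time codes for all finite alphabets and any number of users. They do not depend on the channel, they reach the whole region with exponentially small error, and they meet the finite-blocklength random-coding bound to within $O(\log^2 n)$ bits. We also determine the exact second-order asymptotics for a class of MACs that includes every channel with positive entries and linearly independent rows. A variant of our codes attains them. The optimum can be strictly better than the i.i.d. random-coding bound even for one user, which answers a question of Watanabe and Hayashi.

## 1. Problem and results

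### Setting

Logarithms are base 2, and total variation (TV) is half the $\ell_1$ distance. Let $W$ be a memoryless channel from $\mathcal X=\mathcal X_1\times\dots\times\mathcal X_L$ to $\mathcal Z$, with all alphabets finite. Let $p_1,\dots,p_L$ be input distributions of full support. For achievability this is no restriction, since unused letters can be deleted. Let $q$ be the output distribution, and delete output letters with $q(z)=0$.

A *code* consists of maps $\mathrm{Enc}_l:\{0,1\}^{r_l}\to\mathcal X_l^n$, applied to independent uniform strings. The users have no other randomness. Write $P$ for probabilities under the code and $Q$ for probabilities under independent i.i.d. inputs. The error is
$$\mathrm{err}=\mathrm{TV}(P_{Z^n},q^n).$$

For nonempty $A\subseteq[L]$, put $r_A=\sum_{l\in A}r_l$, and similarly for other vectors of numbers. Define
$$W_A(z|x_A)=Q(z|x_A),\qquad i_A=\log\frac{W_A(Z|X_A)}{q(Z)},\qquad I_A=\mathbb E_Q\,i_A=I(X_A;Z).$$
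Let $\iota_A$ be the sum of $i_A$ over the $n$ channel uses.

The *resolvability region* consists of the rate vectors $R$ such that $R_A\ge I(X_A;Z|T)$ for all $A$, for some finite $T$ and conditionally independent inputs that produce $q$ for every value of $T$. See [2, Theorem 1] and [1, Theorem 4].

### Previous results

**Explicit codes.** Chou, Bloch and Kliewer [4] treated symmetric MACs. The best general result I know is that of Sultana and Chou [1], who reach the region for binary inputs. Their scheme uses randomly chosen hash functions, rate splitting for two users, and time-sharing for more. Its error bound decays no faster than $1/n$, and it gives no second-order guarantee. Takahashi and Watanabe [5] give a deterministic single-user construction, which takes exponential time.

**Random codes.** For one user, Hayashi [6] shows that some code has $\mathrm{err}\le Q(\iota\ge r-\gamma)+\frac12 2^{-\gamma/2}$. One-shot multi-user covering bounds appear in [7, 8]. Frey, Bjelaković and Stańczak [2, 3] obtain exponentially small error and a second-order inner bound at the corner points for two users. They ask what happens between the corners.

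**Second-order converses.** Watanabe and Hayashi [9] determine the single-user second-order rate when $D(W(\cdot|x)\|q)$ is constant in $x$. They leave the general case open, and raise the possibility that the i.i.d. random-coding value is always optimal. I know of no second-order converse for MAC resolvability.

### New results

**Theorem 1.** Fix $L$, the input alphabets and $\rho\in(0,1)$. There is a constant $C$ with the following property. Let $n\ge2$, $0<\delta\le\frac12$,
$$\Delta=C\log\frac n\delta\cdot\log\Big(2+\frac{n}{\log(n/\delta)}\Big),\qquad \rho n+\Delta\le r_l\le n/\rho .$$
There are encoders, each computed deterministically in time $\mathrm{poly}(n)$ from $(n,\delta,r_l,p_l)$, such that for every channel $W$
$$\mathrm{err}\le Q(\mathcal G^c)+\delta,\qquad \mathcal G=\{\iota_A\le r_A-\Delta\text{ for all }A\neq\emptyset\}.\tag{1}$$
More generally, every $[0,1]$-valued function $F$ of $Z^n$ and the types of the $L$ codewords satisfies
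$$\mathbb E_PF\ge\mathbb E_Q[F\mathbf 1_{\mathcal G}]-\delta.\tag{2}$$

For $\delta=1/n$ we have $\Delta=O(\log^2n)$. Inequality (1) has the form of the random-coding bound. What is new is that one explicit code satisfies it for all channels.

For second-order statements, fix $R$ with $R_l>0$ for all $l$ and $R_A\ge I_A$ for all $A$. Let $\mathcal T=\{A\ne\emptyset:R_A=I_A\}$, and suppose
$$r_l=nR_l+c_l\sqrt n+o(\sqrt n).\tag{3}$$
Define
$$\Theta_{l,n}=\sqrt n\,(\mathrm{type}(X_l^n)-p_l),\quad G_n=\sqrt n\,(\mathrm{type}(Z^n)-q),\quad J_n=\Big(\frac{\iota_A-nI_A}{\sqrt n}\Big)_{A\in\mathcal T}.$$
Under $Q$ these converge jointly to a centered Gaussian vector $(\Theta_1,\dots,\Theta_L,G,J)$. We write $J\le c$ for "$J_A\le c_A$ for all $A\in\mathcal T$", and similarly $J<c$.

**Corollary 2.**

1. For every finite-alphabet MAC, every $R$ in the resolvability region and every $\gamma>0$, there are deterministic polynomial-time codes with $r_l\le n(R_l+\gamma)$ and $\mathrm{err}\le2^{-\Omega(n)}$. They use no rate splitting, and no time-sharing beyond the variable $T$ in the definition of the region.
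2. Under (3), the codes of Theorem 1 achieve $\limsup\mathrm{err}\le1-\Pr[J<c]$.
3. Suppose the law of $(i_A)_A$ given $X=x$ does not depend on $x$. Then every code satisfies
$$\mathrm{err}\ge Q\big(\iota_A>r_A+\log(1/\delta)\text{ for some }A\big)-2^L\delta .$$
For these channels Theorem 1 is therefore optimal to within $O(\Delta)$ bits and $O(\delta)$ error.

For asymmetric channels the bound in part 2 can be beaten. We find the optimum when each $|\mathcal X_l|\ge2$ and two conditions hold.

* **(I)** For each $l$ and each $\phi:\mathcal X_l\to\mathbb R$, some $g:\mathcal Z\to\mathbb R$ satisfies $\sum_zW(z|x)g(z)=\phi(x_l)$ for all $x\in\mathcal X$.
* **(N)** No $i_A$ with $A\in\mathcal T$ is almost surely a sum of functions of the individual inputs $X_l$.

Linearly independent rows $W(\cdot|x)$ imply (I). If all entries of $W$ are also positive, then (N) holds, since its failure would force $W_A(\cdot|x_A)=q$ and contradict (I). So both conditions hold for almost every channel with $|\mathcal Z|\ge|\mathcal X|$.

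**Theorem 3.** Assume (I), (N) and (3). The minimum error over all codes converges to
$$\mathcal E(c)=\inf_{w_1,\dots,w_L}\ \mathbb E\Big(1-\mathbb E\Big[\mathbf 1\{J\le c\}\prod_lw_l(\Theta_l)\,\Big|\,G\Big]\Big)_+ .\tag{4}$$
The infimum is over bounded continuous $w_l\ge0$ with $\mathbb E\,w_l(\Theta_l)=1$. For every $\eta>0$, deterministic polynomial-time codes achieve $\limsup\mathrm{err}\le\mathcal E(c)+\eta$.

The choice $w_l\equiv1$ gives the i.i.d. random-coding value. Other choices reweight the types of the codewords.

**Corollary 4.** Let $L=1$, and assume (I) and (N). If $D(W(\cdot|x)\|q)$ is constant in $x$, or if $i$ is almost surely a function of $Z$, the optimal second-order rate at error $\epsilon$ is $\sqrt{\operatorname{Var}i}\;\Phi^{-1}(1-\epsilon)$, where $\Phi$ is the standard normal distribution function. In every other case it is strictly smaller, for every $\epsilon\in(0,1)$.

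In particular, the possibility raised in [9] fails for a binary symmetric channel with crossover probability in $(0,\frac12)$ and a nonuniform input of full support.

## 2. The code

Each user keeps almost all its bits in one pool and extracts successive blocks from that pool with short fresh seeds. This is the idea of the Nisan–Zuckerman generator [10]; recycling randomness for resolvability is the idea of [1]. Our blocks shrink geometrically, so only $O(\log n)$ seeds are needed.

**Extractors** (Guruswami, Umans and Vadhan [11]). There is an absolute integer $d$ such that, whenever $\log s\le\lambda$ and $2m+d\lambda\le s$, there is a deterministic polynomial-time map
$$\mathrm{Ext}:\{0,1\}^s\times\{0,1\}^{d\lambda}\to\{0,1\}^m$$
with the following property. If $S$ has min-entropy at least $2m+d\lambda$, and $Y$ is uniform and independent of $S$, then $\mathrm{Ext}(S,Y)$ is within TV distance $2^{-\lambda}$ of uniform.

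**Constants.** Put
$$a=\lceil\log|\mathcal X|\rceil,\quad\beta=\frac{\rho}{2L+4},\quad C_1=(L+2)(a+2)+d+1,$$
$$\lambda=\lceil C_0\log(n/\delta)\rceil,\qquad\varepsilon=2^{-\lambda}.$$
Here $C_0$ is sufficiently large in terms of $L$, $\rho$ and the input alphabets.

**Blocks.** Starting from $u_0=n$, set
$$b_{j+1}=\min\{u_j,\lfloor\beta u_j/C_1\rfloor+\lambda\},\qquad u_{j+1}=u_j-b_{j+1},$$
until $u_k=0$. Block $j$ has length $b_j$, and $u_j$ symbols remain after it. We have $u_{j+1}\le(1-\beta/C_1)u_j$, and the process ends one step after $u_j\le\lambda$. Hence $k\le n$ and $k=O(\log(2+n/\lambda))$. Choose $C$ so that
$$\Delta\ge(3C_1+Ld+2)k\lambda.\tag{5}$$

Put $m_j=(a+2)(b_j+\lambda)$ and $h_j=(L+1)m_{j+1}+(d+1)\lambda$. Then
$$h_j+(a+2)(b_{j+1}+\lambda)\le C_1(b_{j+1}+\lambda)\le\beta u_j+2C_1\lambda.\tag{6}$$

**Samplers.** Let $\sigma_{l,j}:\{0,1\}^{m_j}\to\mathcal X_l^{b_j}$ map uniform bits to within TV distance $\varepsilon$ of $p_l^{b_j}$. Any such source resolvability code will do.

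For a concrete one, cut the block into pieces of length at most $\lambda$. For each piece, read $(a+2)\lambda$ bits as a point of $[0,1)$ and invert the cumulative distribution function. Each piece has TV error at most $\varepsilon^2/2$, for a total of at most $\varepsilon/2$. Rounding $p_l$ beforehand to $O(\lambda)$ bits costs at most another $\varepsilon/2$.

**Encoder.** User $l$ splits its bits into seeds $Y_{l,1},\dots,Y_{l,k}$ of length $d\lambda$ and a pool $S_l$ of length
$$s_l=r_l-kd\lambda\ge\rho n+3C_1k\lambda.\tag{7}$$
In block $j$ it sends
$$\sigma_{l,j}\big(\mathrm{Ext}(S_l,Y_{l,j})\big),$$
where the extractor has output length $m_j$. This extractor exists because $2m_j+d\lambda\le h_{j-1}\le s_l$.

## 3. Proof of Theorem 1

We must show that every pool keeps enough entropy given the past outputs. The difficulty is that, given one user's pool, another user's pool may become decodable. The second user then stops acting as noise. We therefore track all subsets of users together.

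### 3.1 Transcripts

Let $\iota_{A,j}$ be the sum of $i_A$ over block $j$. Set $\kappa_{A,j}=\lceil\iota_{A,j}\rceil$ if $|\iota_{A,j}|\le(a+1)n+\lambda$, and $\kappa_{A,j}=\infty$ otherwise. Thus $\kappa_{A,j}\ge\iota_{A,j}$ always.

The *label* of block $j$ consists of $(\kappa_{A,j})_A$ and the types of the $L$ input blocks. For large $C_0$ there are at most $2^\lambda$ labels. The *record* $\tau_j$ is the output block together with its label. The *transcript* is $V_j=(\tau_1,\dots,\tau_j)$. It is used only in the analysis.

Fix the inputs $x_A$ in a block of length $b$, and let the other users' inputs be i.i.d. A record with output $z$ and label entry $\kappa_A$ has probability zero unless $\kappa_A$ is the value determined by $(x_A,z)$. In that case its probability is at most
$$W_A^b(z|x_A)\le q^b(z)2^{\kappa_A}.\tag{8}$$

Write $S_A=(S_l)_{l\in A}$. For every $A\subseteq[L]$, including $\emptyset$, define the random variable
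$$e_{A,j}=\log\frac{q^{n-u_j}(Z^{n-u_j})}{P(S_A,V_j)},$$
where the probability mass functions are evaluated at the realized values. Then $e_{A,0}=s_A$, and for $l\notin A$
$$e_{A\cup l,j}-e_{A,j}=-\log P(S_l\mid S_A,V_j).$$
Let $\mathcal F_{A,j}$ be the event that this difference is at least $h_j$ for every $l\notin A$.

**Lemma 5.** Let $D=(S_A,V_j)$, with $j<k$. Restrict to $\mathcal F_{A,j}$ the joint law of $D$ and the block-$(j+1)$ inputs of the users outside $A$. This sub-probability measure is within $\ell_1$ distance $6L\varepsilon$ of
$$P(\mathcal F_{A,j},D=\cdot)\otimes\bigotimes_{l\notin A}p_l^{b_{j+1}}.$$

*Proof.* Write $m=m_{j+1}$. Replace the extractor outputs of the users outside $A$ by independent uniform strings, one at a time.

When replacing that of user $l$, let $O$ be the current strings of the other users outside $A$. It has at most $(L-1)m$ bits. For fixed $(x,o)$, the measure
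$$\nu(s)=P(\mathcal F_{A,j},D=x,O=o,S_l=s)$$
has all atoms at most $P(D=x)2^{-h_j}$.

If its mass is at least $\varepsilon2^{-(L-1)m}P(D=x)$, its normalization has min-entropy at least $h_j-(L-1)m-\lambda=2m+d\lambda$. The seed $Y_{l,j+1}$ is independent of everything conditioned on, so these pairs $(x,o)$ contribute at most $2\varepsilon$ to the $\ell_1$ distance. The remaining pairs have total mass at most $\varepsilon$ and contribute at most $2\varepsilon$. Each sampler adds at most $2\varepsilon$. ∎

**Lemma 6.** Outside an event of $P$-probability at most $14L2^Lk\varepsilon$, the following hold for all $j<k$ and $A\ne\emptyset$:

1. $e_{A,j+1}\ge e_{A,j}-\kappa_{[L],j+1}$.
2. If $\mathcal F_{A,j}$ occurs, then $e_{A,j+1}\ge e_{A,j}-\kappa_{A,j+1}-2\lambda$.
3. $e_{\emptyset,j}\le(j+1)\lambda$.

*Proof.* Part 1 always holds. Apply (8) with $A=[L]$ and average over the block inputs given $(S_A,V_j)$.

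For part 2, let $D=(S_A,V_j)$ and $\mu(x,\tau)=P(\mathcal F_{A,j},D=x,\tau_{j+1}=\tau)$. Let $\mu'$ be the same measure when the users outside $A$ send i.i.d. inputs in block $j+1$. The users in $A$ compute their inputs from $D$ and fresh seeds. So Lemma 5 and (8) give
$$\|\mu-\mu'\|_1\le6L\varepsilon,\qquad\mu'(x,\tau)\le P(D=x)\,q^{b_{j+1}}(z)\,2^{\kappa_A},$$
where $z$ and $\kappa_A$ are read from $\tau$.

The set where $\mu>2\mu'$ has $\mu$-mass at most $12L\varepsilon$. The set where $\mu(x,\tau)<\varepsilon P(D=x,\tau_{j+1}=\tau)$ has $\mu$-mass at most $\varepsilon$. Outside these two sets,
$$P(D=x,\tau_{j+1}=\tau)\le2^{\lambda+1}P(D=x)\,q^{b_{j+1}}(z)\,2^{\kappa_A},$$
which gives part 2.

For part 3, there are at most $2^{j\lambda}$ label sequences. The transcripts with $P(v)<2^{-(j+1)\lambda}q^{n-u_j}(z)$ therefore have total probability at most $\varepsilon$. A union bound over $A$ and $j$ finishes the proof. ∎

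### 3.2 The pools keep enough entropy

Put $g_{A,j}=s_A-\sum_{t\le j}\kappa_{A,t}$. Call $V_j$ *good* if, for all $A\neq\emptyset$,
$$|\kappa_{A,t}-b_tI_A|\le\beta b_t+\lambda\qquad(1\le t\le j),\tag{9}$$
$$g_{A,t}\ge L\beta u_t+3C_1k\lambda\qquad(0\le t\le j).\tag{10}$$
Prefixes of good transcripts are good.

**Lemma 7.** If $j<k$, the transcript $V_j$ is good, and the conclusions of Lemma 6 hold, then $\mathcal F_{\emptyset,j}$ occurs.

*Proof.* For $B\supseteq A\ne\emptyset$ put $f^A_{B,t}=g_{B,t}-|B\setminus A|\beta u_t$. We prove by induction on $t\le j$ that
$$e_{A,t}\ge\min_{B\supseteq A}f^A_{B,t}-2C_1t\lambda\qquad\text{for all }A\ne\emptyset.\tag{11}$$
For $t=0$, take $B=A$. For the step from $t$ to $t+1$, write $b=b_{t+1}$ and $\kappa_B=\kappa_{B,t+1}$. Note that
$$f^A_{B,t}=f^A_{B,t+1}+\kappa_B-|B\setminus A|\beta b.\tag{12}$$

*Case 1: $\mathcal F_{A,t}$ occurs.* Let $B$ attain the minimum in (11). We claim that
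$$\kappa_B-\kappa_A\ge|B\setminus A|\beta b-2\lambda.\tag{13}$$
This is trivial if $B=A$. Otherwise, the inequalities $f^A_{B,t}\le f^A_{A,t}$, (9) and $I_B\ge I_A$ give
$$s_{B\setminus A}-L\beta n\le\sum_{t'\le t}(\kappa_{B,t'}-\kappa_{A,t'})\le n(I_B-I_A)+2\beta n+2k\lambda.$$
By (7), $I_B-I_A\ge\rho-(L+2)\beta=(L+2)\beta$. Now (9) for block $t+1$ gives (13).

Combining Lemma 6(2) with (11)–(13), we get
$$e_{A,t+1}\ge f^A_{B,t+1}-2C_1t\lambda-4\lambda.$$
This suffices, since $C_1\ge2$.

*Case 2: $\mathcal F_{A,t}$ fails.* Then $e_{A,t}>e_{A\cup l,t}-h_t$ for some $l\notin A$. By (11) for $A\cup l$, some $B\supseteq A\cup l$ satisfies
$$e_{A,t}\ge f^A_{B,t}+\beta u_t-h_t-2C_1t\lambda.$$
By (9) and $0\le I_B\le I_{[L]}\le a$,
$$\kappa_{[L]}-\kappa_B+L\beta b\le(a+2)(b+\lambda).$$
Lemma 6(1), (12) and (6) now give
$$e_{A,t+1}\ge f^A_{B,t+1}+\beta u_t-h_t-(a+2)(b+\lambda)-2C_1t\lambda\ge f^A_{B,t+1}-2C_1(t+1)\lambda.$$
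This proves (11).

Finally apply (11) to $A=\{l\}$. With (10), Lemma 6(3) and (6),
$$e_{\{l\},j}-e_{\emptyset,j}\ge\beta u_j+3C_1k\lambda-2C_1j\lambda-(j+1)\lambda\ge\beta u_j+2C_1\lambda\ge h_j.\qquad∎$$

### 3.3 Comparison with i.i.d. inputs

**Lemma 8.** $Q(\mathcal G\text{ occurs and }V_k\text{ is not good})\le\delta/2$.

*Proof.* For every channel, $\mathbb E_Q2^{-i_A}\le1$, $\mathbb E_Q2^{i_A}\le|\mathcal X|$ and $0\le I_A\le a$. Hence $\mathbb E_Q2^{|i_A-I_A|}\le2^{a+1}$. Taylor's theorem gives $\mathbb E_Q2^{\eta(i_A-I_A)}\le2^{K_0\eta^2}$ for $|\eta|\le\frac12$, where $K_0$ depends only on $a$.

With $\eta=\min\{\frac12,\beta/K_0\}$, the Chernoff bound gives
$$Q\big(|\iota_{A,j}-b_jI_A|>\beta b_j+\lambda-1\big)\le4\cdot2^{-\eta\lambda}.$$
For large $C_0$, a union bound shows that (9) holds in all blocks except with probability $\delta/2$.

Assume (9) and $\mathcal G$. We check (10). If $I_A\ge(L+1)\beta$, then
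$$g_{A,j}=g_{A,k}+\sum_{t>j}\kappa_{A,t}\ge(\Delta-Ldk\lambda-k)+(L\beta u_j-k\lambda).$$
If $I_A<(L+1)\beta$, then
$$g_{A,j}\ge(\rho n+\Delta-dk\lambda)-(L+2)\beta n-k\lambda.$$
In both cases (5) gives (10). ∎

Let $\delta_j=\sum_v\big(Q(V_j=v)-P(V_j=v)\big)_+$, summed over good $v$. Then $\delta_0=0$. The records are independent under $Q$. So Lemma 5 with $A=\emptyset$ gives
$$\delta_{j+1}\le\sum_{v\text{ good}}\big(Q(V_j=v)-P(\mathcal F_{\emptyset,j},V_j=v)\big)_++6L\varepsilon\le\delta_j+P(V_j\text{ good},\ \mathcal F_{\emptyset,j}^c)+6L\varepsilon.$$
By Lemmas 6 and 7, $\delta_k\le20L2^Ln^2\varepsilon$, which is at most $\delta/2$ for large $C_0$.

The function $F$ in (2) is a function of $V_k$. Therefore
$$\mathbb E_PF\ge\mathbb E_Q[F\mathbf 1\{V_k\text{ good}\}]-\delta/2\ge\mathbb E_Q[F\mathbf 1_{\mathcal G}]-\delta.$$
This is (2). Taking $F$ to be the indicator of a set of outputs gives (1). ∎

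## 4. Proof of Corollary 2

**Part 1.** Approximate the law of $T$ by one with a common denominator $b$, changing each $I(X_A;Z|T)$ by at most $\gamma/2$. Treat $b$ channel uses, with a fixed pattern of values of $T$, as one use of a larger channel. Its output law is $q^b$.

Apply Theorem 1 to $\lceil n/b\rceil$ uses of this channel with $r_l=\lfloor n(R_l+\gamma)\rfloor$, and discard surplus symbols. For large $n$, $r_A-\mathbb E_Q\iota_A\ge\gamma n/3$. With $\delta=2^{-\eta n}$ we have $\Delta=O(n\eta\log(2+1/\eta))$, which is at most $\gamma n/6$ for small fixed $\eta$. The Chernoff bound makes $Q(\mathcal G^c)$ exponentially small.

**Part 2.** Take $\delta=1/n$ and apply the central limit theorem to (1).

**Part 3.** We use a multi-user form of the standard converse test (compare [9]). For any code, let $\mathcal B_\gamma$ be the set of $z\in\mathcal Z^n$ such that
$$W_A^n(z|x_A)>2^{r_A+\gamma}q^n(z)$$
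for some $A\ne\emptyset$ and some tuple $x_A$ of codewords. For each $A$ there are at most $2^{r_A}$ tuples, and each contributes $q^n$-mass at most $2^{-r_A-\gamma}$. Hence
$$q^n(\mathcal B_\gamma)\le2^{L-\gamma},\qquad Z^n\notin\mathcal B_\gamma\ \Rightarrow\ \iota_A\le r_A+\gamma\text{ for all }A.\tag{14}$$
Under the hypothesis of part 3, $(\iota_A)_A$ has the same law under $P$ and $Q$. Now use $\mathrm{err}\ge P(Z^n\in\mathcal B_\gamma)-q^n(\mathcal B_\gamma)$ with $\gamma=\log(1/\delta)$. ∎

## 5. Theorem 3: achievability

The objective in (4) is continuous in the weights in $L^1$. We may therefore fix weights $w_l$, within $\eta$ of the infimum, that are bounded between positive constants and proportional to piecewise-linear functions with finitely many pieces and rational coefficients.

Take the code of Theorem 1 with $\delta=1/n$ and $r_l'=r_l-\lceil\log^2n\rceil$ bits. We reweight its codewords using the remaining bits.

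**Reweighting.** For $s\in\{0,1\}^{r_l'}$, let $\hat w(s)$ be the value of $w_l(\Theta_{l,n})$ at the codeword $\mathrm{Enc}_l(s)$. Apply (2) to a channel with one output letter, for which $\mathcal G$ is certain. It shows that the law of the types is within TV distance $1/n$ of their law under $Q$. So $\mathbb E\,\hat w(S)\to1$ for uniform $S$.

Naor and Naor [12] construct, in time $\mathrm{poly}(n)$, a multiset $\mathcal A\subseteq\{0,1\}^{r_l'}$ on which every nontrivial character has mean at most $1/n$ in absolute value. Let $\bar w(s)$ be the average of $\hat w(s\oplus y)$ over $y\in\mathcal A$. By Parseval's identity, $\operatorname{Var}\bar w(S)=O(n^{-2})$.

User $l$ draws a uniform $S$, picks $y\in\mathcal A$ with probability proportional to $\hat w(S\oplus y)$, and sends $\mathrm{Enc}_l(S\oplus y)$. The choice of $y$ can be made to TV accuracy $1/n$ with $O(\log n)$ bits, in polynomial time. With an exact choice,
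$$\Pr[S\oplus y=s]=2^{-r_l'}\hat w(s)\cdot\frac1{|\mathcal A|}\sum_{y'\in\mathcal A}\frac1{\bar w(s\oplus y')}.$$
This law differs from the measure $2^{-r_l'}\hat w(s)$ by at most $\|w_l\|_\infty\,\mathbb E|1/\bar w(S)-1|=o(1)$ in $\ell_1$.

**Error.** Let $P'$ be the output law of the new code. Apply (2) to a constant multiple of $\mathbf 1\{Z^n\in E\}\prod_lw_l(\Theta_{l,n})$. Uniformly over $E\subseteq\mathcal Z^n$, we get
$$P'(E)\ge\mathbb E_Q[\mathbf 1\{Z^n\in E\}\,a_n]-o(1),\qquad a_n=\mathbb E_Q\Big[\mathbf 1_{\mathcal G}\prod_lw_l(\Theta_{l,n})\,\Big|\,Z^n\Big].$$
Thus $\mathrm{err}\le\mathbb E_Q(1-a_n)_++o(1)$. The constraints with $A\notin\mathcal T$ hold with probability $1-o(1)$. So we may replace $\mathcal G$ by $\{J_n\le c+o(1)\}$, where the $o(1)$ is deterministic.

The quantity $a_n$ depends on $Z^n$ only through $G_n$. Given $Z^n$, the inputs at different times are independent under $Q$. Along any sequence of outputs with $G_n\to y$, the central limit theorem for bounded independent summands shows that $((\Theta_{l,n})_l,J_n)$ converges conditionally to the law of $((\Theta_l)_l,J)$ given $G=y$.

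By (N), each $J_A$ has positive variance. So for almost every $y$, that conditional law gives no mass to the events $\{J_A=c_A\}$. By the extended continuous mapping theorem, the bounded variables $a_n$ converge in distribution to the conditional expectation in (4). Hence $\limsup\mathrm{err}\le\mathcal E(c)+\eta$. ∎

## 6. Theorem 3: converse

An arbitrary code can have non-Gaussian fluctuations in the joint type of different users' codewords. We first remove a set of codewords that can be detected from the output. We then show that, on the remaining codewords, only the individual types can fluctuate in a non-Gaussian way.

### 6.1 Removing low-order correlations

For each user fix an orthonormal basis $\phi_0=1,\phi_1,\dots$ of $L^2(p_l)$. For a multi-index $\alpha=(\alpha_1,\dots,\alpha_n)$, put $\phi_\alpha(x)=\prod_t\phi_{\alpha_t}(x_t)$, and let $|\alpha|$ be the number of nonzero entries. Write $\pi(f)=\sum_x\pi(x)f(x)$. Put $\omega=n^{1/(8L)}$.

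We use the following form of hypercontractivity [13, Chapter 10]. If a function $H$ on $(\mathcal Z^n,q^n)$ is a sum of functions of at most $K$ coordinates each, then $\|H\|_m\le C(m,K,q)\|H\|_2$ for every $m\ge2$.

**Lemma 9.** Assume (I). For any sequence of codes there are $K_n\to\infty$, sets $\mathcal C_l\subseteq\mathcal X_l^n$ and sets $\mathcal D\subseteq\mathcal Z^n$ such that:

1. $q^n(\mathcal D)\to0$.
2. $P(X_l^n\notin\mathcal C_l\text{ for some }l,\ Z^n\notin\mathcal D)\to0$.
3. If $\pi$ is the law of $X_l^n$ conditioned on lying in $\mathcal C_l$ and having a given type, and this event has positive probability, then
$$\sum_{1\le|\alpha|\le K_n}\pi(\phi_\alpha)^2\le4\omega^4.\tag{15}$$

*Proof.* First fix $K$ and a user $l$. Implied constants depend on $K$, $W$ and the input distributions, but not on the code.

*A test for one polynomial.* Let $F=\sum_{1\le|\alpha|\le K}f_\alpha\phi_\alpha$ with $\sum f_\alpha^2=1$, and put $f_\alpha=0$ for all other $\alpha$. By (I), choose $g_0=1,g_1,\dots$ with $\mathbb E[g_j(Z)|X=x]=\phi_j(x_l)$. Define the products $g_\alpha$ as for $\phi_\alpha$. Put
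$$F_\alpha=\sum_\gamma f_{\alpha+\gamma}\phi_\gamma,\qquad H_\alpha=\sum_\gamma f_{\alpha+\gamma}g_\gamma,$$
where $\gamma$ ranges over multi-indices whose support is disjoint from that of $\alpha$. In particular $F_0=F$. The test is
$$\mathcal D_F=\Big\{z:\sum_\alpha H_\alpha(z)^2\ge\omega/4\Big\}.$$

Under $q^n$, the $g_\gamma$ with different supports are orthogonal. Each support of size at most $K$ carries $O(1)$ multi-indices, and each coefficient of $F$ occurs in at most $2^K$ of the $H_\alpha$. So $\sum_\alpha\|H_\alpha\|_2^2=O(1)$. By Minkowski's inequality and hypercontractivity, every fixed moment of $\sum_\alpha H_\alpha^2$ is bounded. Hence $q^n(\mathcal D_F)$ decays faster than every power of $n$, uniformly in $F$.

Now fix all input words, and suppose $F(x_l)\ge\omega$. Write $g_j(Z_t)=\phi_j(x_{l,t})+\xi_{t,j}$ for $j\ge1$. The $\xi_{t,j}$ are bounded, centered and independent across $t$. Expanding the products gives
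$$H_\alpha(Z^n)=\sum_\gamma F_{\alpha+\gamma}(x_l)\prod_{t:\gamma_t\ne0}\xi_{t,\gamma_t}.$$
Let $M_j=\sum_{|\alpha|=j}F_\alpha(x_l)^2$. The same orthogonality and counting give
$$\mathbb E\sum_{|\alpha|=j}\big(H_\alpha(Z^n)-F_\alpha(x_l)\big)^2=O\Big(\sum_{j'>j}M_{j'}\Big).$$

Choose $j\in\{0,\dots,K\}$ to maximize $M_j\omega^{j/K}$. Since $M_0\ge\omega^2$, we have $M_j\ge\omega$. Also $M_{j'}\le\omega^{-1/K}M_j$ for $j'>j$. By Markov's inequality, the sum inside the expectation is at most $M_j/4$ with probability $1-O(\omega^{-1/K})$. In that event the triangle inequality gives $\sum_{|\alpha|=j}H_\alpha(Z^n)^2\ge M_j/4$.

Thus $Z^n\in\mathcal D_F$ with probability $1-O(\omega^{-1/K})$, whatever the other users send.

*Greedy removal.* For each type, start with the conditional law $\pi$ of $X_l^n$ given that type. While
$$\sum_{1\le|\alpha|\le K}\pi(\phi_\alpha)^2>4\omega^2,$$
take the unit vector $f$ proportional to $(\pi(\phi_\alpha))_\alpha$ and delete all words with $F\ge\omega$, without renormalizing $\pi$.

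In each round $\pi(F)>2\omega$ and $\|F\|_\infty=O(n^{K/2})$. So the round removes mass $\Omega(n^{-K/2})$, and there are $O(n^{K/2})$ rounds. If less than $1/\omega$ of the mass remains at the end, discard the rest of that type as well. These extra discards have total probability at most $1/\omega$. Otherwise, renormalizing gives (15) with $K$ in place of $K_n$.

Let $\mathcal C_l$ be the surviving words. Let $\mathcal D$ be the union of the tests over all users, types and rounds. There are polynomially many tests, so parts 1 and 2 hold for each fixed $K$. They continue to hold if $K=K_n\to\infty$ slowly enough. ∎

### 6.2 A central limit theorem for the surviving words

**Lemma 10.** Let the input words be independent, with laws $\pi_l$ satisfying (15), where $K_n\to\infty$. Let $\zeta(x,z)$ be a vector-valued function with $\mathbb E_Q[\zeta|X_l]=0$ for every $l$. Then $n^{-1/2}\sum_t\zeta(X_t,Z_t)$ converges in distribution to $\mathcal N(0,\operatorname{Cov}_Q\zeta)$.

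*Proof.* By the Cramér–Wold device we may take $\zeta$ scalar. It suffices to show that each fixed moment, of order $m$ say, differs by $o(1)$ from its value under $Q$.

Put $\chi_j(x)=\mathbb E[\zeta^j|X=x]$. The moment is a sum, over partitions of $[m]$ into parts of sizes $m_1,\dots,m_v$, of
$$n^{-m/2}\sum_{t_1,\dots,t_v\text{ distinct}}\mathbb E\prod_{u=1}^v\chi_{m_u}(X_{t_u}).$$
Expand each $\chi_{m_u}$ in the product basis $\prod_l\phi_{j_l}(x_l)$. In a given term, call user $l$ *active* in part $u$ if its basis function there is nonconstant. By the hypothesis on $\zeta$, every part of size one has at least two active users.

Terms with no active user do not depend on the $\pi_l$. All other terms vanish under $Q$. It remains to show that these other terms are $o(1)$.

Such a term is a constant times $n^{-m/2}\sum_t\prod_lU_l$, where the product is over users that are active somewhere. Here $U_l=\pi_l(\phi_\alpha)$ depends only on those $t_u$ for which $l$ is active. Extend $U_l$ by zero to tuples with repetitions. For $K_n\ge m$, (15) gives $\|U_l\|_2=O(\omega^2)$ in counting measure.

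Let $v_0$, $v_1$ and $v_2$ count the parts with zero, one, and at least two active users. We claim
$$\sum_t\prod_l|U_l|\le n^{v_0+v_1/2}\prod_l\|U_l\|_2.$$
An index with no active user contributes a factor $n$. For an index with one active user, insert the all-ones vector, of norm $\sqrt n$, as a further factor. Every remaining index now occurs in at least two factors. Sum these indices out one at a time, using $\sum_t\prod_j|y_j(t)|\le\prod_j\|y_j\|_2$, which holds for two or more factors. This proves the claim.

Finally, $m\ge2v_0+2v_1+v_2$ and $v_1+v_2\ge1$. So the term is $O(\omega^{2L}n^{-1/2})=O(n^{-1/4})$. ∎

### 6.3 Passing to the limit

Let
$$\psi=\big((\mathbf 1\{Z=z\}-q(z))_z,\ (i_A-I_A)_{A\in\mathcal T}\big),\qquad\psi_l(x)=\mathbb E_Q[\psi|X_l=x],$$
and put $\zeta=\psi-\sum_l\psi_l(X_l)$. Let $E_l$ be the space of vectors in $\mathbb R^{\mathcal X_l}$ with sum zero. For $\theta\in\prod_lE_l$ define
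$$M\theta=(M_G\theta,M_J\theta)=\sum_l\sum_x\theta_l(x)\psi_l(x).$$
With $\Theta_n=(\Theta_{l,n})_l$, we have the identity
$$(G_n,J_n)=M\Theta_n+n^{-1/2}\sum_t\zeta(X_t,Z_t).\tag{16}$$

In the Gaussian limit, $(G,J)=M\Theta+N$, where $N=(N_G,N_J)\sim\mathcal N(0,\operatorname{Cov}_Q\zeta)$ and $\Theta_1,\dots,\Theta_L,N$ are independent. By (N), each coordinate of $N_J$ has positive variance. The map $M_G$ is injective, because $g$ and $\phi$ as in (I) satisfy $\langle g,M_G\theta\rangle=\langle\phi,\theta_l\rangle$.

Take any sequence of codes, and pass to a subsequence along which the error tends to its lower limit. Apply Lemma 9. Let $\mu_{l,n}$ be the law of $\Theta_{l,n}$ restricted to the event $X_l^n\in\mathcal C_l$. Along a further subsequence, each $\mu_{l,n}$ converges vaguely to a sub-probability measure $\mu_l$ on $E_l$. Put $\mu=\bigotimes_l\mu_l$.

For a continuous, compactly supported function $h$ with values in $[0,1]$, define
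$$u_h(\theta)=\mathbb E\big[h(M_G\theta+N_G)\,\mathbf 1\{M_J\theta+N_J\le c\}\big].$$
This function is continuous by (N). It vanishes at infinity because $M_G$ is injective.

We test the output with
$$h(G_n)\,\mathbf 1\{Z^n\notin\mathcal B_{\log n}\cup\mathcal D\}.$$
Under $Q$ its mean tends to $\mathbb E\,h(G)$, by (14) and Lemma 9(1). Under $P$, by (14) and Lemma 9(2), its mean is at most
$$\mathbb E_P\big[h(G_n)\,\mathbf 1\{J_n\le c+o(1)\}\,\mathbf 1\{X_l^n\in\mathcal C_l\text{ for all }l\}\big]+o(1).$$

Condition on survival of all words and on $\Theta_n=\theta$. The words remain independent. By (16) and Lemma 10, the conditional expectation is $u_h(\theta)+o(1)$, uniformly in $\theta$. For the uniformity it suffices to consider sequences $\theta_n$ that converge or tend to infinity. In the first case use weak convergence and (N). In the second case both quantities tend to zero.

Vague convergence now gives
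$$\liminf\mathrm{err}\ge D(\mu):=\sup_h\Big(\mathbb E\,h(G)-\int u_h\,d\mu\Big).\tag{17}$$

It remains to show $D(\mu)\ge\mathcal E(c)$. If each $\mu_l$ has density $w_l$ with respect to the law of $\Theta_l$, then $D(\mu)$ is exactly the objective in (4). We reduce to this case in three steps.

1. Restrict each $\mu_l$ to a large compact set. This increases $D$ by at most the mass removed.

2. Convolve each $\mu_l$ with a continuous probability density on $E_l$ supported near zero. To bound the effect, consider translating $\mu$ by a vector $\xi$. This translates $h$ by $M_G\xi$ and the threshold $c$ by $M_J\xi$. The first change alters $\mathbb E\,h(G)$ by $O(|\xi|)$, uniformly in $h$, because $G$ is nondegenerate on the sum-zero subspace, which contains $M_G\xi$. The second alters $u_h$ by $O(|\xi|)$, by (N). Since $D$ is convex in $\mu$, the convolution increases $D$ by an arbitrarily small amount.

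3. Each $\mu_l$ now has a bounded continuous density $w_l$ with respect to the law of $\Theta_l$, with mean at most one. Add a constant to make the mean one. This cannot increase $D$.

Hence $D(\mu)\ge\mathcal E(c)$. With (17) and Section 5, this proves Theorem 3. ∎

## 7. Proof of Corollary 4

Take $R=I(X;Z)$, so that $J\sim\mathcal N(0,\operatorname{Var}i)$. The weight $w\equiv1$ gives $\mathcal E(c)\le\Pr[J>c]$.

If $\mathbb E[i|X=x]=D(W(\cdot|x)\|q)$ is constant, then $J$ is independent of $\Theta$. Jensen's inequality gives $\mathcal E(c)\ge\Pr[J>c]$. If $i$ is a function of $Z$, then $J$ is a function of $G$. The conditional expectation in (4) vanishes on $\{J>c\}$, which gives the same bound.

In every other case, $a(G)=\Pr[J\le c\mid G]$ is less than one almost surely, and $u(\Theta)=\Pr[J\le c\mid\Theta]$ is continuous and nonconstant. For $0\le\eta\le1$ take $w=1+\eta(u-\mathbb Eu)$. The objective in (4) becomes
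$$\mathbb E\big(1-a(G)-\eta\,b(G)\big)_+,\qquad b(G)=\mathbb E\big[(u(\Theta)-\mathbb Eu)\mathbf 1\{J\le c\}\mid G\big].$$
By dominated convergence, its right derivative at $\eta=0$ is $-\mathbb E\,b(G)=-\operatorname{Var}u(\Theta)<0$. So some weight gives a value strictly below $\Pr[J>c]$.

For a fixed weight the objective is continuous in $c$. Starting from $c=\sqrt{\operatorname{Var}i}\;\Phi^{-1}(1-\epsilon)$, we can therefore decrease $c$ and keep the limiting error below $\epsilon$. ∎

## 8. Limitations

Theorem 1 gives a positive error exponent, but I do not claim the exact random-coding exponent. The second-order statements require positive first-order rates. Theorem 3 does not cover channels that violate (I), such as the binary adder; for them Corollary 2 still gives the whole region and a second-order inner bound.
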